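\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\mathrm{ul}}

\begin{document}

\title{Speed-up and non-uniqueness of spreading speeds in attraction
chemotaxis models with signal-dependent sensitivity and logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether attraction to a self-produced signal can make a population
spread faster than the Fisher--KPP speed $2$ in the system
\[
\begin{cases}
u_t=u_{xx}-(u\chi(v)v_x)_x+u(1-u),& x\in\R,\\
0=dv_{xx}-v+g(u),& x\in\R,
\end{cases}
\]
where $\chi(v)>0$ for $v>0$ and $g$ is increasing. We prove that it can. For
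every $c>2$, there are $d$, a Hill-type response and a Michaelis--Menten
production law for which a solution with compactly supported initial function
spreads at speed $c$. For linear production $g(u)=u$ and any
$2<c_1<c_2<3/\sqrt2$, there are $d$ and a smooth bounded sensitivity for which
one such solution spreads at speed $c_1$ and another at speed $c_2$. Thus the
system need not have a spreading speed independent of the initial function.
The proofs construct steep traveling waves led by a self-propelled aggregate,
and then show that these waves attract some compactly supported data. We do not
claim that the waves are stable, and we do not treat constant sensitivity.
\end{abstract}

\noindent\textbf{Keywords.} Chemoattraction, signal-dependent sensitivity,
logistic source, spreading speed, pushed traveling waves.

\medskip
\noindent\textbf{AMS Subject Classification (2020):} 35B40, 35C07, 35K57,
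35Q92, 92C17.

\tableofcontents

\section{Introduction}

\subsection{Overview}

We consider spatial spreading in the parabolic-elliptic chemotaxis system
\begin{equation}\label{main}
\begin{cases}
u_t=u_{xx}-(u\chi(v)v_x)_x+u(1-u),& x\in\R,\\
0=dv_{xx}-v+g(u),& x\in\R.
\end{cases}
\end{equation}
Here $u$ is the density of a species which secretes a chemical, of
concentration $v$, at the rate $g(u)$. We always assume that $d>0$, that $\chi$
and $g$ are smooth on $[0,\infty)$, and that
\[
\chi\ge0,\qquad g(0)=0,\qquad g'\ge0 .
\]
The chemical is therefore an attractant. We write $\Phi(v)=\int_0^v\chi$.
Dependence of $\chi$ on $v$ models receptor binding, and saturation of $g$
models a limited capacity for secretion; see \cite{HP}, and \cite{CRS} for
recent work on bounded domains.

We say that a global solution \emph{spreads at speed} $c$ if
\[
\lim_{t\to\infty}\sup_{|x|\le c't}|u(t,x)-1|=0,\qquad
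\lim_{t\to\infty}\sup_{|x|\ge c''t}u(t,x)=0\qquad \forall\,0<c'<c<c''.
\]
For $\chi=0$, every solution with a nonzero, nonnegative, compactly supported
initial function spreads at speed $2$ (see \cite{AW,KPP}). The effect of
chemotaxis on this speed has been studied mostly for constant $\chi$ and
$g(u)=u$.

\begin{itemize}
\item (\emph{No slow-down}). The number $2$ is a lower bound for the speed of
propagation (see \cite{HH,HR,SSX}).

\item (\emph{Weak attraction}). If $0<\chi<d\le1$, the spreading speed is
exactly $2$ (see \cite{SSX}). For a model with power-law sensitivity,
production and damping, waves of all speeds $c>2$ are constructed in
\cite{Shen} when the attraction is weak.

\item (\emph{Strong attraction}). Traveling waves exist for all $\chi,d>0$,
and simulations indicate that the minimal speed remains $2$ (see \cite{HR}).
In a flux-limited model with logarithmic sensing, attraction can even reverse
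the front (see \cite{CPY}).

\item (\emph{Repulsion}). For $\chi\ll-1$, the waves are much faster than $2$
(see \cite{GHT,Hen}, and \cite{AHS} for the transition from pulled to pushed
fronts).
\end{itemize}

Two questions stand out. Salako, Shen and Xue \cite{SSX} conjectured that a
chemoattractant never increases the maximal spreading speed. Salako and Shen
\cite[remark after Theorem B]{SS2} asked whether the lower and upper spreading
speeds, taken over all compactly supported initial functions, coincide. Both
were stated for constant sensitivity. As far as we know, no example of
speed-up by attraction, or of two different spreading speeds, has been given
for any system of the form \eqref{main}.

This paper settles both questions for the class \eqref{main}.

\begin{itemize}
\item (\emph{Speed-up by attraction}). Solutions with compactly supported
initial functions can spread faster than $2$, even when $g(u)=u$. With
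saturating production, every speed $c>2$ occurs.

\item (\emph{Non-uniqueness of the spreading speed}). One system with $g(u)=u$
can have two such solutions which spread at different speeds.
\end{itemize}

\subsection{Statements of the main results}

For $c>2$, let $0<\lambda<1<\Lambda=1/\lambda$ be the roots of $r^2-cr+1=0$. A
\emph{steep traveling wave} with speed $c$ is a smooth, bounded, positive
solution $(U(x-ct),V(x-ct))$ of \eqref{main} such that
\[
\lim_{x\to-\infty}U(x)=1,\qquad \lim_{x\to\infty}e^{\Lambda x}U(x)\in(0,\infty).
\]
This is the decay of a pushed front (see \cite{vS}). The Fisher--KPP wave with
the same speed decays only like $e^{-\lambda x}$. We use the Hill functions
$\sigma_n(s)=s^n/(1+s^n)$ and the condition
\begin{equation}\label{stab}
0<d<1,\qquad 2\chi(g(1))g'(1)<d,
\end{equation}
which makes the constant solution $(1,g(1))$ linearly stable.

\begin{theorem}[Existence of steep traveling waves]\label{wave-thm}
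\mbox{}
\begin{itemize}
\item[(1)] {\rm(Saturating production)} For every $c>2$, there are
$d,\kappa,a_1,v_1>0$ and $n\in\mathbb N$ such that, with
\[
g(u)=\frac{u}{1+\kappa u},\qquad \Phi(v)=a_1\sigma_n(v/v_1),
\]
condition \eqref{stab} holds and \eqref{main} has a steep traveling wave with
speed $c$.

\item[(2)] {\rm(Linear production)} For any $2<c_1<c_2<3/\sqrt2$, there are
$d,a_1,a_2,v_1,v_2>0$ and $n\in\mathbb N$ such that, with
\[
g(u)=u,\qquad \Phi(v)=a_1\sigma_n(v/v_1)+a_2\sigma_n(v/v_2),
\]
condition \eqref{stab} holds and \eqref{main} has steep traveling waves with
both speeds $c_1$ and $c_2$.
\end{itemize}
\end{theorem}

In both cases, $\chi=\Phi'$ is analytic, bounded, and positive on $(0,\infty)$.
The next theorem holds for general $\chi$ and $g$.

\begin{theorem}[Convergence from compactly supported initial functions]
\label{conv-thm}
Assume \eqref{stab}, and let $(U,V)$ be a steep traveling wave with speed
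$c>2$. Then there are $R>0$ and an even, nonnegative $u_0\in C_c^\infty(\R)$
such that the solution of \eqref{main} with $u(0,\cdot)=u_0$ is global and
bounded, and
\begin{equation}\label{conv}
\lim_{t\to\infty}\sup_{x\in\R}\big|u(t,x)-U(|x|-ct-R)\big|=0 .
\end{equation}
\end{theorem}

A solution satisfying \eqref{conv} spreads at speed $c$. Our main conclusion
follows at once.

\begin{theorem}[Speed-up and non-uniqueness of spreading speeds]\label{speed-thm}
\mbox{}
\begin{itemize}
\item[(1)] For every $c>2$, the system in Theorem \ref{wave-thm}(1) has a
solution with a nonnegative, compactly supported initial function which spreads
at speed $c$.
\item[(2)] The system in Theorem \ref{wave-thm}(2) has two such solutions,
which spread at the speeds $c_1>2$ and $c_2>c_1$, respectively.
\end{itemize}
\end{theorem}

\subsection{Remarks}

\begin{remark}
\emph{On the mechanism of the speed-up.}
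\begin{itemize}
\item[(1)] (\emph{The signal cannot be monotone}). Integrating the equation of
a steep wave against $e^x$ gives
\[
(c-2)\int_\R e^xU+\int_\R e^xU^2=\int_\R e^xU\chi(V)V'.
\]
Hence $V'>0$ somewhere.

\item[(2)] (\emph{A source chased by a sink}). Our waves are led by a narrow
aggregate, which reproduces and sheds cells to both sides. A second dense
region follows it and absorbs the cells shed backwards. Its rear is thus
depleted, and it moves towards the cells that it has shed forwards. In Theorem
\ref{wave-thm}(1), the absorbing region is the bulk of the population. In
Theorem \ref{wave-thm}(2), it is an overcrowded aggregate in which the cells
die.
\end{itemize}
\end{remark}

\begin{remark}
\emph{On the scope of the results and the methods.}
\begin{itemize}
\item[(1)] (\emph{What is not proved}). Our sensitivities are concentrated near
one or two thresholds. The results do not decide the conjectures of
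\cite{SSX,Shen} for constant or power-law sensitivity, and they say nothing
about the minimal wave speed. The function $u_0$ in Theorem \ref{conv-thm} is
found by adjusting finitely many parameters. We claim neither that the waves
are stable nor that the speed-up is generic.

\item[(2)] (\emph{Techniques}). Freezing the signal, solving a scalar equation
and applying Schauder's theorem is the scheme of \cite{SS2,SSX,Shen}, where it
yields waves with the slow decay $e^{-\lambda x}$. We apply it near explicit
singular profiles, and include the coefficients of the system among the
unknowns. The proof of Theorem \ref{conv-thm} uses exponential weights as in
\cite{Sat}, a weighted and an unweighted norm together as in \cite{GLS}, and
topological shooting as in \cite{CMM,MZ}.
\end{itemize}
\end{remark}

Section 2 contains preliminary lemmas. Section 3 passes from piecewise constant
potentials to Hill functions. Theorems \ref{wave-thm} and \ref{conv-thm} are
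proved in Sections 4 and 5, respectively.

\section{Preliminary lemmas}

Put $k=d^{-1/2}$ and $K(x)=\frac k2e^{-k|x|}$, so that $v=K*g(u)$. In Sections
2--4, we replace $u(1-u)$ by $f(u)=u(1-bu)$ with $b>0$, and we take
$g(u)=u/(1+\kappa u)$ with $\kappa\ge0$. Waves then tend to $1/b$ at $-\infty$.
Multiplying $(u,v)$ by $b$ restores \eqref{main}, with $\kappa/b$ and $bv_i$ in
place of $\kappa$ and $v_i$. The rescaled system satisfies \eqref{stab} if
\begin{equation}\label{stab-b}
k>1,\qquad 2\Phi'(g(1/b))<bd .
\end{equation}

\subsection{Basic properties of the wave equation with a frozen signal}

Let $P=\Phi(V)$, $U=e^Pz$ and $F=U'+cU-UP'$. The equation
$U''+cU'-(UP')'+f(U)=0$ becomes
\begin{equation}\label{frozen}
z'=-cz+e^{-P}F,\qquad F'=-f(e^Pz).
\end{equation}
This system makes sense for any bounded measurable $P$, with $(z,F)$ locally
Lipschitz. At a jump of $P$, the function $F$ is continuous and $U$ is
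multiplied by the exponential of the jump. Where $P$ is constant,
\begin{equation}\label{kpp}
U'=F-cU,\qquad F'=-f(U),
\end{equation}
and the ratio $r=F/U$ satisfies
\begin{equation}\label{ratio}
r'=bU-(r-\lambda)(r-\Lambda),\qquad U'=(r-c)U .
\end{equation}

We use two classical orbits of \eqref{kpp} (see \cite{AW}). On the \emph{KPP
front}, $U$ decreases from $1/b$ to $0$, with $r(-\infty)=c$ and
$r(\infty)=\Lambda$. The \emph{fast orbit} is the positive branch of the strong
stable manifold of the origin. It is tangent to the ray $F=\lambda U$, and
$U\asymp e^{-\Lambda x}$ on it as $x\to\infty$.

\begin{lemma}\label{kpp-lm}
\mbox{}
\begin{itemize}
\item[(1)] As $b\to0$, the KPP front with $U(0)=A$ converges locally uniformly
to $(U,F)=(A,\Lambda A)e^{-\lambda x}$, and the fast orbit converges, locally
in $C^1$, to the ray $F=\lambda U$.
\item[(2)] Let $P$ be a non-increasing step function on $(-\infty,x_0)$, and
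let $U$ be a KPP front near $-\infty$. Then $r\ge\Lambda$ and
$0<U(x)\le\lambda F(x_0)e^{\lambda(x_0-x)}$ for $x<x_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) follows from the scaling $(U,F)\mapsto b(U,F)$, which reduces
\eqref{kpp} to the case $b=1$. By \eqref{ratio}, the inequalities $U>0$ and
$r\ge\Lambda$ persist as $x$ increases. They also persist across downward jumps
of $P$. Thus $F'\ge-U\ge-\lambda F$, which gives (2).
\end{proof}

For $b=0$, the solution of \eqref{kpp} with $(U,F)(0)=(0,1)$ is
\[
U=\Gamma(x):=\frac{e^{-\lambda x}-e^{-\Lambda x}}{\Lambda-\lambda},\qquad
F=\lambda\Gamma(x)+e^{-\lambda x}.
\]
The function $S=\Gamma'-\Lambda\Gamma=e^{-\lambda x}-2\Lambda\Gamma$ has a
unique zero $L_0>0$. This zero is simple, and $\Gamma'>0$ on $[0,L_0]$. A direct
computation gives
\begin{equation}\label{gamma}
\Gamma(L_0)=\frac\lambda2e^{-\lambda L_0},\qquad
e^{-(\Lambda-\lambda)L_0}=\frac{1+\lambda^2}{2},\qquad
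\Lambda\max_{x\ge0}\Gamma=(\Lambda^2)^{-1/(\Lambda^2-1)} .
\end{equation}

The next lemma provides the leading aggregate.

\begin{lemma}\label{spike-lm}
Let $\eps\to0$ and $b/\eps\to\beta\ge0$. Suppose that
\[
(z,F)(x_0)\to B\big(\Gamma(L),\ \lambda\Gamma(L)+e^{-\lambda L}\big),
\qquad B,L>0,\quad \beta B\Gamma(L)<1 .
\]
For small $\eps$, there is $\ell=O(\eps)$, depending continuously on the data,
with the following property. If $P=\ln(1/\eps)$ on $(x_0,x_0+\ell)$ and $P=0$
on $(x_0+\ell,\infty)$, then the solution of \eqref{frozen} lies on the fast
orbit for $x>x_0+\ell$. Moreover, uniformly on $(x_0,x_0+\ell)$,
\[
\eps U\to B\Gamma(L),\qquad
\ell U\to\frac{Be^{-\lambda L}}{1-\beta B\Gamma(L)} .
\]
\end{lemma}

\begin{proof}
With $x=x_0+\eps s$, system \eqref{frozen} reads $z_s=\eps(\eps F-cz)$,
$F_s=-z(1-bz/\eps)$. In the limit, $z\equiv B\Gamma(L)$ and $F$ decreases
linearly. The limit solution crosses the ray $F=\lambda z$ transversally when
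$sz(1-\beta z)=Be^{-\lambda L}$. Now apply Lemma \ref{kpp-lm}(1) and the
implicit function theorem.
\end{proof}

\subsection{Basic properties of the signal}

The function $V=K*G$ satisfies $V''=k^2(V-G)$ and
\begin{equation}\label{slope}
V'(x)=\frac{k^2}{2}\int_0^\infty e^{-ks}\big(G(x+s)-G(x-s)\big)\,ds .
\end{equation}
In particular, $|V'|\le kV$ when $G\ge0$.

\begin{lemma}\label{signal-lm}
Let $G$ be bounded and $V=K*G$.
\begin{itemize}
\item[(1)] Let $G=G^0+G^1$, where $G^1$ is supported in $[x_0,x_0+\ell]$.
Suppose that $\ell\to0$, that $\ell G^1\to E$ uniformly on this interval, and
that $K*G^0\to V^0$ in $C^1$ near $x_0$. Then
\[
V(x_0)\to V^0(x_0)+\frac{kE}{2},\qquad
\frac{V(x_0+\ell)-V(x_0)}{\ell}\to (V^0)'(x_0).
\]
\item[(2)] Suppose that $V=\theta$ at the finite endpoints of an open interval,
and that $G<\theta$ (resp.\ $G>\theta$) in it. Then $V<\theta$ (resp.\
$V>\theta$) in the interval, and $V'\ne0$ at those endpoints.
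\end{itemize}
\end{lemma}

\begin{proof}
The first limit in (1) is clear. The function $K(\ell-s)-K(s)$ has mean zero on
$(0,\ell)$ and is $O(\ell)$. Hence the contribution of $G^1$ to the difference
quotient is
\[
\frac1\ell\int_0^\ell\big(K(\ell-s)-K(s)\big)\Big(G^1(x_0+s)-\frac E\ell\Big)ds=o(1).
\]
Part (2) is the strong maximum principle together with Hopf's lemma.
\end{proof}

\section{From step profiles to traveling waves}

Fix $k>1$. Given $b,\kappa$, one or two heights $a_i>0$, and thresholds
$0<v_1<v_2<g(1/b)$ (with $v_2$ omitted if there is one height), put
\[
\Phi_n(v)=\sum_ia_i\sigma_n(v/v_i),\qquad
\Phi_\infty(v)=\sum_ia_i\mathbf 1_{\{v>v_i\}} .
\]
A \emph{step profile} with speed $c$ consists of a step function $P$, with jumps
at $\xi_1<\dots<\xi_J$, and a solution $(z,F)$ of \eqref{frozen} with $z>0$,
such that:
\begin{itemize}
\item at $\xi_j$, the function $P$ jumps between the two values that
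$\Phi_\infty$ takes next to some threshold, which we denote by $\theta_j$;
\item on $(-\infty,\xi_1)$, $P=\sum_i a_i$ and $U$ is a KPP front;
\item on $(\xi_J,\infty)$, $P=0$ and $(U,F)$ lies on the fast orbit.
\end{itemize}
Its \emph{signal} is $V=K*g(U)$, and its \emph{defects} are the numbers
$V(\xi_j)-\theta_j$. We call it \emph{regular} if the defects vanish, if
$V'(\xi_j)\neq0$ for all $j$, and if at every other point $V$ differs from the
thresholds and $P=\Phi_\infty(V)$.

\begin{proposition}\label{smooth-prop}
Let $\mathcal G$ be a homeomorphism from a set $Q$ onto a closed ball
$\overline B_{r_0}\subset\R^N$ centered at $0$. For each $p\in Q$, let
$b,\kappa,a_i,v_i$ be given, together with one or two step profiles which have
fixed speeds and $N$ jumps in total. Suppose that these numbers, the jump points
and the values $z(\xi_1)$ are continuous in $p$, and that the pattern of jumps
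is fixed. Let $D(p)\in\R^N$ be the vector of defects. Assume:
\begin{itemize}
\item[(H1)] there are invertible matrices $T(p)$, continuous in $p$, such that
$|T(p)D(p)-\mathcal G(p)|<r_0$ on $Q$;
\item[(H2)] the profiles are regular whenever $D(p)=0$.
\end{itemize}
Then, for every large $n$, there is $p\in Q$ such that the system with
$\Phi=\Phi_n$ satisfies \eqref{stab-b} and has a steep traveling wave with each
of the given speeds.
\end{proposition}

\begin{proof}
We write the proof for one profile. For two profiles, one freezes one signal
for each of them in Step 3, and nothing else changes. Denote the profile by
$P_p$, $Y_p=(z_p,F_p)$, $U_p$, $V_p$, and its set of jumps by $\Xi_p$. Constants
$C$ do not depend on $p$, on $n$, or on the number $\eta$ below.

\smallskip
\noindent\textbf{Step 1.} We solve \eqref{frozen} for potentials close to $P_p$.

Fix $\mu\in(c/2,\Lambda)$. Put $\|Y\|_*=\sup_x(1+e^{\mu x})|Y(x)|$ and
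$\|H\|_{\ul}=\sup_x\int_x^{x+1}|H|$. The linearization of \eqref{frozen} at
$Y_p$ is
\begin{equation}\label{lin}
\zeta'=-c\zeta+e^{-P_p}\varphi,\qquad \varphi'=-f'(U_p)e^{P_p}\zeta .
\end{equation}
For any solution of \eqref{lin}, the function
$E=e^{cx}(\varphi\zeta-\zeta^2F_p/z_p)$ satisfies
\[
E'=e^{cx}\big[e^{-P_p}(\varphi-\zeta F_p/z_p)^2+be^{P_p}U_p\zeta^2\big].
\]
If $\|(\zeta,\varphi)\|_*<\infty$, then $E(\pm\infty)=0$, because $F_p/z_p$ is
bounded and $2\mu>c$. Hence $\zeta=\varphi=0$.

After multiplication by $1+e^{\mu x}$, system \eqref{lin} has a saddle as its
limit at each end. The exponents are the roots of $\nu^2+c\nu-1$ at $-\infty$,
and $\mu-\lambda$, $\mu-\Lambda$ at $+\infty$. It thus has exponential
dichotomies of rank one on both half-lines. Since it has no nonzero bounded
solution, it has an exponential dichotomy on $\R$ (see \cite{Cop}). Its Green's
function therefore decays exponentially. So \eqref{lin} with a forcing term $H$
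has a unique solution of finite norm, and this norm is at most
$C\|(1+e^{\mu x})H\|_{\ul}$. The constant is uniform in $p$, because $Q$ is
compact and the coefficients of \eqref{lin} are continuous in $p$ for
$\|\cdot\|_{\ul}$.

Let $-1\le P\le1+\sum_ia_i$, and insert $Y=Y_p+Z$ in \eqref{frozen}. Then $Z$
solves \eqref{lin} with a forcing term. For $\|Z\|_*\le1$, this term has size at
most $C(\|Z\|_*^2+\|P-P_p\|_{\ul})$, and its Lipschitz constant in $Z$ is at
most $C(\|Z\|_*+\|P-P_p\|_{\ul})$. If $\|P-P_p\|_{\ul}$ is small, the
contraction principle gives exactly one solution $Y=(z,F)$ in a fixed small ball
around $Y_p$. With $U=e^Pz$ and $V=K*g(U^+)$, we have
\begin{equation}\label{close}
\|Y-Y_p\|_*+\|V-V_p\|_{C^1(\R)}\le C\|P-P_p\|_{\ul} .
\end{equation}

\smallskip
\noindent\textbf{Step 2.} We show that there are $\eta_0,\gamma>0$ with the
following property. If $p\in Q$, $\|V-V_p\|_{C^1(\R)}\le\eta_0$, and
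$V(\xi_j)=\theta_j$ for all $j$, then
\begin{equation}\label{sep}
\Phi_\infty(V)=P_p\ \text{ off }\Xi_p,\qquad
\min_i|V(x)-v_i|\ge\gamma\min\{1,\operatorname{dist}(x,\Xi_p)\}.
\end{equation}

Otherwise there are counterexamples $(p_m,V_m)$ with $\eta_0=\gamma=1/m$. Along
a subsequence, $p_m\to p$ and $V_m\to V_p$ in $C^1(\R)$. Then $D(p)=0$, so the
limit profile is regular by (H2). Thus $V_p'\ne0$ near $\Xi_p$. Away from
$\Xi_p$, the function $V_p$ keeps a positive distance from the thresholds, since
its limits are $g(1/b)$ and $0$. Both properties pass uniformly to $V_m$, which
is a contradiction.

\smallskip
\noindent\textbf{Step 3.} We freeze the signal and find a fixed point.

Let $C_*$ be a bound for all the functions $U$ of Step 1. Let $\mathcal W$ be the
set of functions $W:\R\to[0,C_*]$ with Lipschitz constant at most $kC_*$. It is
convex, and it is compact for the norm $\sup_xe^{-|x|}|W(x)|$. Fix a small
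$\eta>0$. For $(p,W)\in Q\times\mathcal W$, define
\begin{equation}\label{clip}
P=\begin{cases}
\Phi_n(W)&\text{where }\operatorname{dist}(x,\Xi_p)\le\eta,\\
\max\big\{P_p-\eta,\ \min\{\Phi_n(W),P_p+\eta\}\big\}&\text{elsewhere}.
\end{cases}
\end{equation}
Then $\|P-P_p\|_{\ul}\le C\eta$, and Step 1 gives a signal
$V=V[p,W]\in\mathcal W$.

This signal is continuous in $(p,W)$. Indeed, along a convergent sequence, the
potentials converge boundedly almost everywhere. The solutions $Y$ are
equi-Lipschitz, and every locally uniform limit of them is the unique solution
of Step 1.

Let $D[p,W]$ be the vector with entries $V[p,W](\xi_j)-\theta_j$. By (H1) and
\eqref{close}, for small $\eta$ the continuous map
\[
(y,W)\mapsto\big(y-T(p)D[p,W],\ V[p,W]\big),\qquad p=\mathcal G^{-1}(y),
\]
sends $\overline B_{r_0}\times\mathcal W$ into itself. By Schauder's theorem, it
has a fixed point. There, $W=V$ and $V(\xi_j)=\theta_j$ for all $j$.

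\smallskip
\noindent\textbf{Step 4.} We check that the fixed point is a steep traveling
wave.

For small $\eta$, \eqref{sep} applies. Take $n$ so large that, for all $p\in Q$
and all $v\ge0$ with $\min_i|v-v_i|\ge\gamma\eta$,
\[
|\Phi_n(v)-\Phi_\infty(v)|+|\Phi_n'(v)|+|\Phi_n''(v)|\le\eta .
\]
Then the truncation in \eqref{clip} is inactive, and $P=\Phi_n(V)$ on $\R$.
Hence
\begin{equation}\label{U-eq}
U''+(c-P')U'+(1-bU-P'')U=0,
\end{equation}
and $|P'|+|P''|\le C\eta$ outside $[\xi_1-1,\xi_J+1]$. Condition \eqref{stab-b}
also holds if $\eta$ is small.

By \eqref{close}, $U>0$ on $(-\infty,\xi_J+1]$ and $U\ge-C\eta$ everywhere. On
$(\xi_J+1,\infty)$, the function $e^xU$ tends to $0$ and solves a linear equation
with zeroth order coefficient $2-c+P'-P''-bU<0$. The maximum principle gives
$U>0$ there too. So $V=K*g(U)$, and $(U,V)$ is smooth.

The coefficients of \eqref{U-eq} converge exponentially at $+\infty$. The
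equation therefore has a basis of solutions asymptotic to $e^{-\lambda x}$ and
$e^{-\Lambda x}$. Since $0<U=O(e^{-\mu x})$, the function $e^{\Lambda x}U$ has a
positive limit.

Finally, let $m=\limsup_{x\to-\infty}|U-1/b|$, so that $m\le C\eta$. A limit of
translates of $(U,V)$ is a solution with $\sup|U-1/b|=|U(0)-1/b|=m$. For this
solution, $|V'|+|V''|\le Cm$, and thus $|P''|\le C\eta m$. Evaluating
\eqref{U-eq} at the extremum $0$ gives $bm\le C\eta m$. Hence $m=0$ if $\eta$ is
small.
\end{proof}

\section{Existence of steep traveling waves and proof of Theorem \ref{wave-thm}}

We construct step profiles which depend on $p$, on a large $k$ and on a small
$\eps$. We write $X\rightsquigarrow X_0$ if
$\lim_{k\to\infty}\lim_{\eps\to0}X=X_0$, with both limits uniform for $p$ near a
point $p_0$.

Suppose that $T(p)D(p)\rightsquigarrow\mathcal G(p)$, where $\mathcal G$ is
smooth, $\mathcal G(p_0)=0$, and $\mathcal G'(p_0)$ is invertible. Then
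$\mathcal G$ maps an arbitrarily small neighborhood $Q$ of $p_0$
homeomorphically onto a closed ball. Choosing first $k$ large and then $\eps$
small gives (H1). In each case it thus suffices to find $\mathcal G$ and $p_0$,
and to verify (H2).

\subsection{Saturating production and proof of Theorem \ref{wave-thm}(1)}

\begin{proof}[Proof of Theorem \ref{wave-thm}(1)]
Let $p=(L,v_1,\vartheta)\in(0,\infty)^3$, and set
\[
b=\eps^2,\qquad a_1=\ln(1/\eps),\qquad \kappa=\eps k\vartheta .
\]
On $(-\infty,0)$, take $P=a_1$ and the KPP front with $U(0-)=\lambda$. On
$(0,L)$, take $P=0$. By Lemma \ref{kpp-lm}(1), $(U,F)(0+)\to(0,1)$ as
$\eps\to0$. Lemma \ref{spike-lm}, with $x_0=L$, $B=1$ and $\beta=0$, completes
this to a step profile with jumps at $0$, $L$ and $L+\ell$.

On $(L,L+\ell)$, we have $\ell g(U)\to e^{-\lambda L}/(1+k\vartheta\Gamma(L))$.
Outside this interval, $g(U)$ is bounded by $C(1+e^{-\lambda x})$, by Lemma
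\ref{kpp-lm}(2), and converges to
\[
U_0(x)=\begin{cases}
\lambda e^{-\lambda x},&x<0,\\
\Gamma(x),&0<x<L,\\
\Gamma(L)e^{-\Lambda(x-L)},&x>L.
\end{cases}
\]
As $k\to\infty$, we have $(K*U_0)(0)\to\lambda/2$ and $(K*U_0)(L)\to\Gamma(L)$.
By \eqref{slope}, $(K*U_0)'(L)$ tends to the mean of the one-sided derivatives of
$U_0$ at $L$, which is $S(L)/2$. Lemma \ref{signal-lm}(1) now gives
\begin{align*}
\frac{V(L+\ell)-V(L)}{\ell}&\rightsquigarrow\frac{S(L)}2,\\
V(0)-v_1&\rightsquigarrow\frac\lambda2-v_1,\\
V(L)-v_1&\rightsquigarrow\Gamma(L)+\frac{e^{-\lambda L}}{2\vartheta\Gamma(L)}-v_1 .
\end{align*}
The left sides are an invertible linear transform of the defects, and the right
sides define $\mathcal G$. By \eqref{gamma}, $\Gamma(L_0)<\lambda/2$, and
$\mathcal G$ vanishes at
\[
p_0=\Big(L_0,\ \frac\lambda2,\ \frac{\Lambda}{\lambda/2-\Gamma(L_0)}\Big).
\]
The matrix $\mathcal G'(p_0)$ is triangular with nonzero diagonal.

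For $p$ near $p_0$ and small $\eps$, we have $g(U)\ge g(\lambda)>v_1$ on
$(-\infty,0)$ and $g(U)>v_1$ on $(L,L+\ell)$. On the other two intervals,
$g(U)\le\Gamma(L)+o(1)<v_1$. So (H2) follows from Lemma \ref{signal-lm}(2), and
Proposition \ref{smooth-prop} applies.
\end{proof}

\subsection{Linear production and proof of Theorem \ref{wave-thm}(2)}

\begin{proof}[Proof of Theorem \ref{wave-thm}(2)]
For $2<c<3/\sqrt2$, we have $1<\Lambda^2<2$. Since $t^{1/(t-1)}>2$ on $(1,2)$,
\eqref{gamma} allows us to fix $q>1$ such that
\begin{equation}\label{q}
2q\Lambda\max_{x\ge0}\Gamma<1\qquad\text{for }c=c_1\text{ and for }c=c_2 .
\end{equation}
The two profiles share two parameters $\beta,\rho>0$, and the coefficients
\[
\kappa=0,\quad b=\beta\eps,\quad a_1=\ln\frac1\eps,\quad a_2=\ln\frac\rho b,\quad
v_1=\frac k2,\quad v_2=\frac{qk}2 .
\]
Each profile has seven further parameters $L,B,M,\Delta,A,\delta>0$ and
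$\nu\in\R$, with $\beta B\Gamma(L)<1$. Thus $p\in\R^{16}$. We put
\[
h=\frac{1+B/M}{\rho},\qquad I(\Delta)=\int_0^\Delta se^{-s}ds .
\]

\smallskip
\noindent\textbf{Step 1.} We construct the profile with speed
$c\in\{c_1,c_2\}$.

Solve \eqref{frozen} from left to right as follows, and then translate so that
$\xi_4=0$.
\[
\begin{array}{c|c|l}
\text{interval}&P&\text{prescription}\\ \hline
(-\infty,\xi_1)&a_1+a_2&\text{KPP front with }U(\xi_1-)=kA\\
(\xi_1,\xi_2)&a_1&\text{length }\delta/k\\
(\xi_2,\xi_3)&0&\text{ends when }U\text{ has decreased to }\eps h\\
(\xi_3,\xi_4)&a_1&\text{length }\Delta/k\\
(\xi_4,\xi_5)&a_1+a_2&\text{length }bM/(\rho h)\\
(\xi_5,\xi_6)&a_1&\text{length }\Delta/k+\nu/k^2\\
(\xi_6,\xi_7)&0&\text{length }L\\
(\xi_7,\xi_8)&a_1&\text{length given by Lemma \ref{spike-lm}}\\
(\xi_8,\infty)&0&\text{fast orbit}
\end{array}
\]
We check that this is well defined and describe the limit $\eps\to0$. In the
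limit profile, the $O(\cdot)$ terms are uniform in $k$ and $p$.

By Lemma \ref{kpp-lm}(1), in coordinates centered at $\xi_1$, the locally uniform
limits of $U$ on the first three intervals are
\begin{equation}\label{wake}
kAe^{-\lambda(x-\xi_1)},\qquad kA\Lambda\Gamma(x-\xi_1)=O(1),\qquad
kA\Lambda\big(1+O(1/k)\big)\Gamma(x-\xi_2).
\end{equation}
Continue the solution beyond $\xi_2$ with $P=0$. By Lemma \ref{kpp-lm}(2),
$U\le\lambda F$. So $F$ decreases and $bU$ stays small. By \eqref{ratio},
$r'\le-1/2$ whenever $r\ge c$. Hence $U$ rises to a single maximum and then
decreases with $U'<0$. It tends to $0$ because $F'=-f(U)$ is integrable.
Therefore $\xi_3$ is well defined and continuous in $p$. Since
$U'\ge-\lambda U$, we have $\xi_3-\xi_2\to\infty$. Also $F(\xi_3)<c\eps h$. By
Lemma \ref{kpp-lm}(2), the part of $U$ to the left of $\xi_3$ contributes
$O(\eps)$ to $V$ and $V'$ on $[\xi_3,\infty)$.

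Next, $(U,F)(\xi_3+)\to(h,0)$. In the limit, therefore,
\begin{equation}\label{left}
U=h+O(1/k),\quad U'=-ch+O(1/k)\qquad\text{on }(\xi_3,0).
\end{equation}
On $(\xi_4,\xi_5)$, the relative variation of $z$ tends to $0$, and $bU$ tends to
a constant $\rho h+O(1/k)$. This interval shrinks to a point mass $M+O(1/k)$.
Across it, $F$ increases by $M(\rho h-1)+O(1/k)=B+O(1/k)$. Apart from the point
mass, the limit of $U$ is continuous at $0$, and
\begin{equation}\label{right}
U=h+O(1/k),\quad U'=B-ch+O(1/k)\qquad\text{on }(0,\xi_6).
\end{equation}
On $(\xi_6,\xi_7)$, the limit is $\tilde B\Gamma(x-\xi_6)$ with
$\tilde B=B+O(1/k)$. So Lemma \ref{spike-lm} applies at $\xi_7$, with $\tilde B$
in place of $B$. The mass to the right of $\xi_3$ stays bounded, and so its
contribution to $V(\xi_1)$ and $V(\xi_2)$ tends to $0$.

\smallskip
\noindent\textbf{Step 2.} We compute the limits of the defects:
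\begin{align}
\frac{V(\xi_8)-V(\xi_7)}{\xi_8-\xi_7}&\rightsquigarrow\frac B2S(L),&
\frac2kV(\xi_7)-1&\rightsquigarrow\frac{Be^{-\lambda L}}{1-\beta B\Gamma(L)}-1,
\label{g1}\\
\frac2kV(\xi_4)-q&\rightsquigarrow M-q,&
\frac2kV(\xi_3)-1&\rightsquigarrow Me^{-\Delta}-1,\label{g2}\\
\frac2kV(\xi_1)-q&\rightsquigarrow A-q,&
\frac2kV(\xi_2)-1&\rightsquigarrow Ae^{-\delta}-1,\label{g3}
\end{align}
and
\begin{align}
V(\xi_6)-V(\xi_3)&\rightsquigarrow-\tfrac12Me^{-\Delta}\nu,\label{g4}\\
\frac{V(\xi_5)-V(\xi_4)}{\xi_5-\xi_4}&\rightsquigarrow
\tfrac12\big[(B-2ch)I(\Delta)+(h\nu+B)e^{-\Delta}\big].\label{g5}
\end{align}

The two point masses are at distance at least $L$, so each contributes an
exponentially small amount near the other. Then \eqref{g1} follows as in the
previous subsection. In \eqref{g2}, only the point mass at $0$ contributes at
order $k$. In \eqref{g3}, only the first function in \eqref{wake} does.

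In \eqref{g4}, the point mass at $0$ contributes
$\frac k2(M+O(1/k))e^{-\Delta}(e^{-\nu/k}-1)$. By \eqref{left} and \eqref{right},
the rest of $(\xi_3,\xi_6)$ contributes the same amount at both endpoints, up to
$O(1/k)$. The region $x>\xi_6$ contributes $O(1/k)$, since $\Gamma(0)=0$.

For \eqref{g5}, use Lemma \ref{signal-lm}(1) and \eqref{slope} at $x=0$. For
$0<s<\min\{|\xi_3|,\xi_6\}$, we have $U(s)-U(-s)=(B-2ch+O(1/k))s$. This gives the
term with $I(\Delta)$. The values of $s$ between $|\xi_3|$ and $\xi_6$ give
$\frac12h\nu e^{-\Delta}$. The function $\tilde B\Gamma(s-\xi_6)$ gives
$\frac12Be^{-\Delta}$, since $\Gamma'(0)=1$.

The left sides of \eqref{g1}--\eqref{g5} are an invertible linear transform of
the eight defects. The right sides, for $c_1$ and for $c_2$, define
$\mathcal G$.

\smallskip
\noindent\textbf{Step 3.} We find a nondegenerate zero of $\mathcal G$.

Put $e_c=e^{-\lambda L_0}$. For given $(\beta,\rho)$, the seven right sides in
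\eqref{g1}--\eqref{g4} vanish at
\[
L=L_0,\quad \frac1B=e_c\Big(1+\frac{\beta\lambda}2\Big),\quad M=A=q,\quad
\Delta=\delta=\ln q,\quad \nu=0 .
\]
There, $1-\beta B\Gamma(L)=Be_c>0$, and the Jacobian with respect to
$(L,B,M,\Delta,A,\delta,\nu)$ is triangular with nonzero diagonal. After
substitution of these values, the right side of \eqref{g5} is a positive multiple
of
\begin{equation}\label{last}
\frac\rho2\Big(1+\frac1{qI(\ln q)}\Big)-c\Big(e_c+\frac1q\Big)
-\frac\beta2\,c\lambda e_c .
\end{equation}
The number $s=1-\lambda^2$ increases with $c$. By \eqref{gamma},
\[
e_c=e^{-(1-s)\psi(s)},\qquad c\lambda e_c=2e^{-\psi(s)},\qquad
\psi(s)=-\frac{\ln(1-s/2)}{s}=\sum_{j\ge0}\frac{s^j}{(j+1)2^{j+1}} .
\]
The coefficients of this series are positive and decreasing. Hence $\psi$
increases and $(1-s)\psi$ decreases. So $c(e_c+1/q)$ is strictly increasing in
$c$, and $c\lambda e_c$ is strictly decreasing.

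Setting \eqref{last} equal to zero for $c_1$ and $c_2$ therefore gives a
nonsingular linear system for $(\beta,\rho)$. Subtracting the two equations shows
that $\beta>0$, and then $\rho>0$. This defines $p_0$. By block elimination,
$\mathcal G'(p_0)$ is invertible.

\smallskip
\noindent\textbf{Step 4.} We verify (H2).

Let $p$ be near $p_0$, $k$ large and $\eps$ small, and suppose that the defects
vanish. On $(\xi_2,\xi_3)$, we have $U<v_1$ by \eqref{wake} and \eqref{q}. On
$(\xi_6,\xi_7)$ and $(\xi_8,\infty)$, we have $U=O(1)<v_1$. Moreover, $U>v_2$ on
$(-\infty,\xi_1)$ and $(\xi_4,\xi_5)$, and $U>v_1$ on $(\xi_7,\xi_8)$. By Lemma
\ref{signal-lm}(2), $V$ satisfies the same inequalities on these six intervals,
and $V'(\xi_j)\ne0$ for all $j$. On $(\xi_7,\xi_8)$, we also have $V<v_2$, because
$|V'|\le kV$ and $\xi_8-\xi_7\to0$.

On the three remaining intervals, $U=O(1)<v_1$. Each of them adjoins an interval
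on which $V<v_1$. As we enter from that side, $V$ starts at $v_1$ with positive
slope, and it is convex as long as $V\ge v_1$. So it increases strictly up to the
value $v_2$ at the other endpoint. This proves (H2), and Proposition
\ref{smooth-prop} applies.
\end{proof}

\section{Convergence from compactly supported initial functions and proof of
Theorem \ref{conv-thm}}

We return to \eqref{main}. The usual contraction argument (see
\cite[Theorem 1.1]{SS1} for constant $\chi$) gives a unique local classical
solution $u\ge0$, depending continuously on $u_0$, in the space of continuous
functions with $e^{|x|}u\to0$ at infinity. It can be continued as long as $u$ is
bounded, since the drift $\chi(v)v_x$ is then bounded. Even data give even
solutions.

\begin{proof}[Proof of Theorem \ref{conv-thm}]
Put $s(t)=R+ct$, $y=x-s(t)$ and $w(t,y)=u(t,x)-U(y)$. For small $\eta>0$, let
\[
\omega(y)=e^{\eta y}+e^y,\qquad X=\{w:\ \omega w\in C_0(\R)\},\qquad
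\|w\|=\sup_y\omega|w| .
\]
Since $U$ is steep, $w(t)\in X$. Since $k>1$, convolution with $K$ or $K'$ is
bounded on $X$. We have
\begin{equation}\label{w-eq}
w_t=\mathcal Lw+h_0+\partial_yh_1,\qquad \mathcal L=\mathcal L_0+\mathcal N,
\end{equation}
where, with $P=\Phi(V)$ and $\psi=K*(g'(U)w)$,
\[
\mathcal L_0w=w''+(c-P')w'+(1-2U-P'')w,\qquad
\mathcal Nw=-\big(U(\chi(V)\psi)'\big)'.
\]
By Taylor's formula, $|K'|=kK$ and $(K*|w|)^2\le K*w^2$, the remainders satisfy
\begin{equation}\label{quad}
|h_0|+|h_1|\le C(w^2+K*w^2)\qquad\text{as long as }0\le u\le1+\sup U .
\end{equation}

\smallskip
\noindent\textbf{Step 1.} We show that $e^{t\mathcal L}$ decays on a subspace of
finite codimension.

Since $\psi''=k^2(\psi-g'(U)w)$, we have
\[
\mathcal Nw=b_0\psi+b_1\psi'-k^2U\chi(V)\big(\psi-g'(U)w\big),
\]
where $b_0,b_1$ are bounded and vanish at $\pm\infty$. By dominated convergence,
$\omega|\mathcal Nw|\le q_1(y)\|w\|$ for a bounded continuous function $q_1$ with
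\[
q_1(\infty)=0,\qquad
q_1(-\infty)=k^2\chi(g(1))g'(1)\Big(1+\frac1{1-d\eta^2}\Big).
\]
In particular, $\mathcal N$ is bounded, and $\mathcal L$ generates an analytic
semigroup on $X$.

The function $q_0=\omega\mathcal L_0(1/\omega)$ tends to $2-c$ at $+\infty$ and
to $\eta^2-c\eta-1$ at $-\infty$. By \eqref{stab}, we can fix $\eta$, a number
$\alpha_0>0$ and $\phi\in C_c^\infty(\R)$ such that $q_0+q_1-\phi\le-\alpha_0$.
Evaluation at a maximum point of $\omega|w|$ shows that
$\mathcal L-\phi+\alpha_0$ is dissipative. Multiplication by $\phi$ is relatively
compact. By the analytic Fredholm theorem, the spectrum of $\mathcal L$ in
$\{\operatorname{Re}\sigma>-\alpha_0\}$ consists of isolated eigenvalues of finite
multiplicity.

Choose $0<\alpha<\min\{\alpha_0,c\eta\}$ such that the line
$\operatorname{Re}\sigma=-\alpha$ contains no spectrum. Let $\Pi$ be the spectral
projection for $\{\operatorname{Re}\sigma>-\alpha\}$. Its range $X_+$ is finite
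dimensional, because $\mathcal L$ is sectorial. The heat kernel estimate and
Duhamel's formula give $\|e^{t\mathcal L}\partial_yh\|\le Ct^{-1/2}\|h\|$ for
$t\le1$. Hence $\Pi\partial_y$ is bounded, and for some $\gamma>0$ (see
\cite[Chapter 1]{Henry}),
\begin{equation}\label{decay}
\|e^{t\mathcal L}(I-\Pi)\|\le Ce^{-(\alpha+\gamma)t},\qquad
\|e^{t\mathcal L}(I-\Pi)\partial_y\|\le C(1+t^{-1/2})e^{-(\alpha+\gamma)t}.
\end{equation}
Decreasing $\gamma$ if necessary, we choose a scalar product on $X_+$, with norm
$|\cdot|$, such that
\begin{equation}\label{out}
\langle\mathcal L\xi,\xi\rangle\ge(\gamma-\alpha)|\xi|^2\qquad\forall\,\xi\in X_+ .
\end{equation}

\smallskip
\noindent\textbf{Step 2.} We control the solution between the two fronts.

For $\delta>0$, choose $R_\delta$, non-increasing in $\delta$, such that
$e^{-kR_\delta}\le\delta^2$ and $|U-1|\le\delta/4$ on $(-\infty,-R_\delta]$. When
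$s(t)>2R_\delta$, put
\[
m_\delta(t)=\max_{|x|\le s(t)-R_\delta}|u(t,x)-1| .
\]
We claim that there are $\delta_0\in(0,1/2)$ and $\gamma_0>0$ with the following
property. Suppose that $u$ is even, $0\le u\le1+\sup U$, and at time $t$,
\begin{equation}\label{small}
\|w(t)\|\le\tfrac\delta4e^{-2\eta R_\delta},\qquad
\delta\le m_\delta(t)\le\delta_0 .
\end{equation}
Then every point $x_0$ at which $m=m_\delta(t)$ is attained satisfies
$|x_0|<s(t)-2R_\delta$ and
\begin{equation}\label{inward}
\partial_t|u-1|(t,x_0)\le-\gamma_0m .
\end{equation}

Indeed, $|w|\le\delta/4$ for $y\ge-2R_\delta$. So $|u-1|\le\delta/2$ for
$s-2R_\delta\le|x|\le s-R_\delta$, which locates $x_0$. Thus $|u-1|\le m$ on
$[x_0-R_\delta,x_0+R_\delta]$. At $x_0$, this gives $|v_x|\le Cm$ and
$|v-g(u)|\le2g'(1)m+Cm^2$. Since $u_x=0$ there,
\[
u_t=u_{xx}-u\chi'(v)v_x^2-k^2u\chi(v)(v-g(u))+u(1-u).
\]
Hence $\partial_t|u-1|\le-\big(1-2k^2\chi(g(1))g'(1)\big)m+Cm^2$, and
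\eqref{stab} gives \eqref{inward}.

\smallskip
\noindent\textbf{Step 3.} We choose a finite dimensional family of initial
functions.

Since $C_c^\infty(\R)$ is dense in $X$, there is a linear map
$J:X_+\to C_c^\infty(\R)$ with $\Pi J=I$. Use cut-off functions to modify $U$ into
a smooth function $U_R\ge0$ which equals $1$ for $y\le-R/2-1$, equals $U$ for
$|y|\le R/2$, and vanishes for $y\ge R/2+1$. Set
\[
u_0(x)=(U_R+Ja)(|x|-R),\qquad a\in X_+ .
\]
Since $\omega(-\infty)=0$ and $(\omega U)(\infty)=0$, we have
$\|w(0)-Ja\|\le o(1)(1+|a|)$ as $R\to\infty$. The affine map
$a\mapsto\xi=\Pi w(0)$ thus tends to the identity.

Let $\varrho>0$ be small, and let $R$ be large depending on $\varrho$. We obtain
even functions $u_0^\xi\in C_c^\infty(\R)$, depending continuously on $\xi$ in the
ball $|\xi|\le\varrho$, such that
\[
\Pi w(0)=\xi,\qquad \|w(0)\|\le C\varrho,\qquad \sup|Ja|\le C\varrho .
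\]
They are nonnegative, because $U$ has a positive minimum on a compact set which
contains the supports of all the functions $Ja$.

\smallskip
\noindent\textbf{Step 4.} We estimate the solution as long as
\begin{equation}\label{trap}
|\Pi w(t)|\le\varrho e^{-\alpha t}.
\end{equation}

We claim that, with constants chosen in the order $C_1,\delta,\varrho,R$, on any
interval $[0,T]$ on which \eqref{trap} holds,
\begin{equation}\label{boot}
\|w(t)\|<C_1\varrho e^{-\alpha t},\qquad m_\delta(t)<\delta .
\end{equation}
We take $\delta\le\delta_0$, $C_1\varrho\le\frac\delta4e^{-2\eta R_\delta}$ and
$R>2R_\delta$. Then \eqref{boot} holds at $t=0$ if $C_1$ is large and $\varrho$
is small.

Suppose that the non-strict inequalities hold up to time $t$. Then
$|w|\le2\delta$ for $y\ge-s$. By evenness, $u\le1+\sup U$ on $\R$. For $y\le-s$,
we have $\omega\le2e^{-\eta s}$. Since $\alpha<c\eta$, \eqref{quad} gives
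\begin{equation}\label{forcing}
\|h_0\|+\|h_1\|\le C\big(\delta C_1\varrho+e^{-\eta R}\big)e^{-\alpha t}
\le\eps_1\varrho e^{-\alpha t}.
\end{equation}
Here $\eps_1\in(0,1)$ can be made as small as we wish by the choice of $\delta$
and $R$. By \eqref{w-eq}, \eqref{decay} and \eqref{trap}, we get
$\|w(t)\|\le C_2\varrho e^{-\alpha t}$, with $C_2$ independent of $C_1$. Taking
$C_1>C_2$ makes the first inequality in \eqref{boot} strict. By \eqref{inward},
there is no first time at which $m_\delta=\delta$. This proves the claim. In
particular, the solution exists as long as \eqref{trap} holds.

\smallskip
\noindent\textbf{Step 5.} We select the initial function and prove \eqref{conv}.

Suppose that \eqref{trap} holds up to time $t$, with equality at $t$. By
\eqref{w-eq}, \eqref{out} and \eqref{forcing},
\[
\frac12\frac{d}{dt}\big|e^{\alpha t}\Pi w(t)\big|^2\ge(\gamma-C\eps_1)\varrho^2>0 .
\]
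Assume that every $\xi$ has a finite exit time $T(\xi)$ from \eqref{trap}. The
last inequality shows that $T$ is continuous, and that $T(\xi)=0$ when
$|\xi|=\varrho$. Then $\xi\mapsto e^{\alpha T(\xi)}\Pi w(T(\xi))$ is a retraction
of a closed ball onto its boundary, which is impossible. So for some $\xi$, the
solution is global and bounded, and \eqref{boot} holds for all $t\ge0$.

Finally, let $0<\delta'<\delta$. For large $t$, the first condition in
\eqref{small} holds with $\delta'$, and $m_{\delta'}\le m_\delta<\delta_0$. By
\eqref{inward}, $m_{\delta'}$ decreases exponentially as long as it exceeds
$\delta'$. It follows that
\[
\limsup_{t\to\infty}\ \sup_{y\ge-s(t)}|w(t,y)|\le2\delta' .
\]
Since $\delta'$ is arbitrary and $u$ is even, \eqref{conv} follows.
\end{proof}

\end{document}
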